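\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sm}{\wedge}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\cell}{\mathrm{Cell}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

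\begin{document}
\title[Universal Coefficient Theorems]{Universal Coefficient Theorems without higher associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal Coefficient Theorem, Gorenstein ring, local cohomology, periodic self-map}

\begin{abstract}
We extend the duality between homology and cohomology for Gorenstein theories to ring spectra that are associative only up to homotopy. For connective theories we show that the duality is equivalent to a Gorenstein condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove a Universal Coefficient Theorem for multiplicative cohomology theories that need not have any structured model. Let $R$ be a ring spectrum up to homotopy whose coefficient ring is a Gorenstein local ring of shift $a$, and let $X$ be a spectrum for which $R_*X$ is a torsion module. The statement in question is that there is a natural isomorphism of $R_*$-modules
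\begin{equation}\label{eq:uct}
R^*X\cong \Sigma^a(R_*X)^\vee ,
\end{equation}
where $(\cdot)^\vee$ is the Matlis dual. Davis and Greenlees \cite[Theorem 3.1]{DG} proved this when $R$ is an $A_\infty$-ring, generalizing the case of $BP\langle n\rangle$ due to Davis \cite{Davis}. Theorem \ref{thm:main} removes the $A_\infty$ hypothesis
\begin{itemize}
\item for all spectra $X$, if $R_*$ is in even degrees or $R$ is complex orientable;
\item for all spectra $X$, if at least one finite complex has non-zero torsion $R$-homology;
\item for all spaces $X$, if $R$ is connective or $R_0=\Z_{(p)}$.
\end{itemize}
Section \ref{sec:example} gives examples of every Krull dimension whose underlying spectra admit no $A_\infty$ structure. We do not settle every case. In those that remain, $R\sm X$ is non-zero but acyclic for mod $p$ homology and all Morava $K$-theories (see Subsection \ref{subsec:limits}).

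For connective theories with Noetherian coefficients we also replace the hypothesis that $R_*$ is Gorenstein by one that is necessary and sufficient. If $R_0=\Z_{(p)}$ and some space has non-zero torsion reduced homology, then \eqref{eq:uct} holds exactly when the homotopy module maps $H\Fp\to R$ form a one-dimensional vector space, in degree $a$ (Theorem \ref{thm:socle}). If $R$ is an $A_\infty$-ring with residue field $k$, then the duality holds for all torsion modules exactly when $\Hom_R(k,R)\simeq\Sigma^ak$ (Corollary \ref{cor:structured}). The corresponding argument in \cite[Section 5]{DG} requires in addition an $E_\infty$ structure, proxy-smallness of $k$, orientability and algebraic cellularization.

The proof of \eqref{eq:uct} in \cite{DG} uses the universal coefficient spectral sequence. Its usual constructions need either an $A_\infty$ structure \cite[IV.4.1]{EKMM} or Adams's condition \cite[III.13]{Adams}, and without structure one cannot even form Koszul complexes. We take the missing coherence from the sphere spectrum. When $R_*$ is Noetherian, powers of the $v_n$ self-maps of finite complexes turn out to act through elements $y_n\in R_*$. The chromatic fracture cube of $R$ is coherent for any spectrum, and on homotopy it gives a complex of flat modules computing local cohomology at $(y_0,\ldots,y_{n-1})$. The nilpotence theorem handles the case where none of these ideals has maximal radical.

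The link between duality and finite localization comes from Mahowald and Rezk \cite{MR}, who deduce self-duality of an fp ring spectrum from a condition on its mod $p$ homology. Theorem \ref{thm:socle} builds on their method. For $E_\infty$-rings, finite localization is compared with cellularization and local cohomology by Greenlees and Stojanoska \cite{GS} and by Bruner, Greenlees and Rognes \cite{BGR}. The structured local cohomology spectral sequence is in \cite{GM}, and fracture cubes and their algebraic analogues are treated in \cite{ACB,BG}. Gorenstein ring spectra are due to Dwyer, Greenlees and Iyengar \cite{DGI}, who prove orientability for suitably connected algebras over a field. Peirce and Williamson \cite{PW} give a Picard group criterion for automatic orientability in the commutative proxy-small setting.

\section{Gorenstein rings and local cohomology}

Let $A$ be a graded commutative Noetherian local ring with maximal homogeneous ideal $\fm$ and residue field $k$. Elements and ideals are homogeneous, and completions are formed degreewise. Since $A$ is finite over its even part, the usual commutative algebra applies. A module is \emph{torsion} if each of its elements is killed by a power of $\fm$. We write $I$ for the injective hull of $k$ and $M^\vee=\Hom_A(M,I)$.

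\begin{defn}
Let $d$ be the Krull dimension of $A$. The ring $A$ is \emph{Gorenstein of shift $a$} if $\Ext^*_A(k,A)=\Ext^d_A(k,A)\cong\Sigma^{a+d}k$.
\end{defn}

As in \cite[Section 2]{DG}, we use this through its standard consequence
\begin{equation}\label{eq:gor}
H^*_\fm(A)=H^d_\fm(A)\cong\Sigma^{a+d}I .
\end{equation}
We need a complex computing local cohomology that involves completions as well as localizations.

\begin{lemma}\label{lem:flat}
If $J$ is an ideal and $N$ is a flat module, then $N^\wedge_J$ is flat, and $N\to N^\wedge_J$ becomes an isomorphism on tensoring with any $J$-power torsion module.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, $Q\mapsto\lim_m N\otimes_AQ/J^mQ$ is exact on finitely generated modules. It agrees with $N^\wedge_J\otimes_AQ$ when $Q$ is finitely generated and free, and hence for all finitely generated $Q$. Both claims follow.
\end{proof}

Given elements $y_0,y_1,\ldots$ of even degree, put
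$$J_n=(y_0,\ldots,y_{n-1}),\qquad \lambda_nN=(N[1/y_n])^\wedge_{J_n},$$
so that $J_0=0$. For $\sigma=\{i_1<\cdots<i_s\}\subseteq\{0,\ldots,n-1\}$ write $\lambda_\sigma=\lambda_{i_1}\cdots\lambda_{i_s}$. The natural maps $1\to\lambda_i$ make $\sigma\mapsto\lambda_\sigma N$ into a cube. Let $C_n(N)$ be its total complex, with $\bigoplus_{|\sigma|=s}\lambda_\sigma N$ in cohomological degree $s$.

\begin{lemma}\label{lem:adelic}
The complex $C_n(A)$ consists of flat modules, and for every module $Q$ there is a natural isomorphism $H^*(C_n(A)\otimes_AQ)\cong H^*_{J_n}(Q)$.
\end{lemma}

\begin{proof}
Flatness follows from Lemma \ref{lem:flat}. Let $\Kos_n=\bigotimes_{i<n}(A\to A[1/y_i])$ be the stable Koszul complex, and extend $C_n$ to bounded complexes $N$ of flat modules by totalization. We show by induction that $C_n(N)\simeq\Kos_n\otimes N$ in the derived category. This is trivial for $n=0$. The cohomology of $\Kos_n$ is $J_n$-power torsion, so Lemma \ref{lem:flat} shows that $N[1/y_n]\to\lambda_nN$ is a quasi-isomorphism after tensoring with $\Kos_n$. Thus
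$$C_{n+1}(N)=C_n(N\to\lambda_nN)\simeq \Kos_n\otimes(N\to\lambda_nN)\simeq\Kos_{n+1}\otimes N .$$
In particular $C_n(A)$ and $\Kos_n$ are quasi-isomorphic bounded complexes of flat modules, so they have the same cohomology after tensoring with $Q$.
\end{proof}

\section{Periodic self-maps and the coefficient ring}

A \emph{ring spectrum} is a monoid in the stable homotopy category. Modules are also taken up to homotopy unless we say otherwise. Until Subsection \ref{subsec:structured}, $R$ is a ring spectrum for which $A=R_*$ is graded commutative, Noetherian and local. We fix a prime $p$ such that all other primes are invertible in $A$, and we localize all spectra at $p$. This changes neither $R_*X$ nor $R^*X=[X,R]_*$, which we grade homologically.

We do not assume that $R$ is homotopy commutative, so $R_*X$ has a left and a right action of $A$. Torsion, local cohomology and Matlis duals refer to the left action.

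\subsection{Realizing self-maps by coefficients}
Let $\cC_n$ be the category of finite spectra of type at least $n$. A $v_0$ self-map will mean a positive power of $p$. For $n\geq1$, a $v_n$ self-map is a self-map of positive even degree that is an isomorphism in $K(n)$-homology and nilpotent in the other Morava $K$-theories. We omit suspensions from the notation. By Hopkins and Smith \cite[Theorems 3 and 9, Corollary 3.8]{HS}:
\begin{itemize}
\item every $F\in\cC_n$ has a $v_n$ self-map, and any such map is nilpotent if $F\in\cC_{n+1}$;
\item if $v$ and $w$ are $v_n$ self-maps of $F$ and $G$, there are $i,j\geq1$ with $fv^i=w^jf$ for all $f:F\to G$.
\end{itemize}

A \emph{pointed} object of $\cC_n$ is an object $F$ with a map $S\to F$ from the sphere spectrum. We write $\iota_F\in R_0F$ for the Hurewicz image of this map. The left and right actions of $A$ agree on $A\iota_F$.

\begin{prop}\label{prop:key}
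There are elements $y_0=p,y_1,y_2,\ldots$ of $A$, with $y_n$ of positive even degree for $n\geq1$, such that the following hold for every $n\geq0$.
\begin{enumerate}
\item[(a)] If $F\in\cC_n$, then a power of $J_n$ annihilates $R_*F$.
\item[(b)] For each $m\geq 1$ there is a pointed $F\in\cC_n$ with $\ann(\iota_F)\subseteq J_n^m$.
\item[(c)] For each pointed $F\in\cC_n$ there is a pointed map $F'\to F$ in $\cC_n$ whose image in $R$-homology is $A\iota_F$.
\item[(d)] If $v$ is a $v_n$ self-map of $F\in\cC_n$, there are $i,j\geq1$ such that $1\sm v^i$ is left multiplication by $y_n^j$ on $R\sm F$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=0$, parts (a) and (d) are trivial, and the sphere gives (b) and (c). We proceed by induction, in two steps. Note that $R_*F$ is a Noetherian module for every finite $F$.

\emph{Step 1: given (a), (b) and (c) for some $n\geq1$, we construct $y_n$ and prove (d).}
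Let $v$ be a $v_n$ self-map of a pointed $F$. Choose $f:F'\to F$ as in (c), and a $v_n$ self-map $v'$ of $F'$ with $v^if=fv'$ for some $i\geq 1$. Then $v^i\iota_F=f_*(v'\iota_{F'})$ lies in $A\iota_F$. Thus
\begin{equation}\label{eq:scalar}
v^i\iota_F=y\,\iota_F\quad\text{for some } i\geq1 \text{ and some } y\in A \text{ of degree } |v^i|.
\end{equation}
Since $v$ acts linearly, $v^{ir}\iota_F=y^r\iota_F$ for all $r$.

By (b), we can fix a pointed $G\in\cC_n$ with $\ann(\iota_G)\subseteq J_n$. By \eqref{eq:scalar}, we can choose a $v_n$ self-map $w$ of $G$ and an element $y_n$ with $w\iota_G=y_n\iota_G$.

Now return to an arbitrary pointed $F$ and self-map $v$. Apply \eqref{eq:scalar} to $F\vee G$, pointed diagonally, using a wedge of powers of $v$ and $w$ of equal degree. This gives $i,j\geq1$ and a single $y$ with
$$v^i\iota_F=y\,\iota_F,\qquad y_n^j\iota_G=w^j\iota_G=y\,\iota_G .$$
Hence $y\equiv y_n^j$ modulo $J_n$. Since $p\in J_n$, it follows that $y^{p^r}\equiv y_n^{jp^r}$ modulo $J_n^{r+1}$. For large $r$, part (a) therefore gives
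$$v^{ip^r}\iota_F=y_n^{jp^r}\iota_F .$$

Finally, for any $F\in\cC_n$, apply this to the self-map $v\sm1$ of $F\sm DF$, pointed by its unit. By duality, a power of $1\sm v$ and left multiplication by a power of $y_n$ agree after composition with $F\to R\sm F$. Both are maps of right $R$-modules out of $R\sm F$, so they are equal.

\emph{Step 2: given (a)--(d) for $n$, we prove (a), (b) and (c) for $n+1$.}
If $F\in\cC_{n+1}$, then its $v_n$ self-maps are nilpotent. By (d), $y_n$ is nilpotent on $R_*F$, and (a) follows.

For (b), choose a pointed $F\in\cC_n$ with $\ann(\iota_F)\subseteq J_n^m$, and a $v_n$ self-map $v$ acting on $R_*F$ as $y_n^j$. The cofibre $F/v^r$ is a pointed object of $\cC_{n+1}$, and
$$\ann(\iota_{F/v^r})=\{c\in A : c\,\iota_F\in y_n^{jr}R_*F\}.$$
By the Artin--Rees lemma, $A\iota_F\cap y_n^{jr}R_*F\subseteq y_n^mA\iota_F$ for large $r$. The annihilator is then contained in $(y_n^m)+J_n^m\subseteq J_{n+1}^m$.

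For (c), let $F\in\cC_{n+1}$ be pointed. Choose a pointed map $f:F'\to F$ in $\cC_n$ with image $A\iota_F$, and a $v_n$ self-map $v$ of $F'$. Since $v_n$ self-maps of $F$ are nilpotent, $fv^r=0$ for some $r$, so $f$ extends over $F'/v^r$. There is a map of cofibre sequences
$$\begin{array}{ccccc}
F'&\lra&F'/v^{r+s}&\lra&\Sigma F'\\
\downarrow{\scriptstyle 1}&&\downarrow&&\downarrow{\scriptstyle v^s}\\
F'&\lra&F'/v^{r}&\lra&\Sigma F' .
\end{array}$$
Take $s$ so large that $v^s$ kills all $v$-power torsion in $R_*F'$. Then the image of $R_*(F'/v^{r+s})$ in $R_*(F'/v^r)$ equals that of $R_*F'$. Hence $F'/v^{r+s}\to F$ has image $A\iota_F$.
\end{proof}

\subsection{Finite localizations}
We recall some facts from \cite{Miller} and \cite[4.22, 7.10]{HoveyStrickland}. Let $\Gamma_nX\to X$ be cellularization with respect to $\cC_n$, often written $C^f_{n-1}X$, and let $L_n^fX$ be the cofibre of $\Gamma_{n+1}X\to X$. Both functors are smashing, and $L_n^fS$ is a ring spectrum. For $F\in\cC_n$, the spectrum $L_n^fF$ is the telescope of a $v_n$ self-map. By Proposition \ref{prop:key}(d),
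\begin{equation}\label{eq:tel}
R_*(L_n^fF\sm X)=R_*(F\sm X)[1/y_n]\qquad (F\in\cC_n).
\end{equation}

There is a tower $F_1\leftarrow F_2\leftarrow\cdots$ of pointed objects of $\cC_n$ with $\Gamma_nS\simeq\hocolim_tDF_t$. In particular $\colim_t[F_t,G]=[S,G]$ for $G\in\cC_n$. Thus every pointed $G\in\cC_n$ receives a pointed map from some $F_t$, and two such maps agree further up the tower.

Part (c) of the proposition now says that $\{A\iota_{F_t}\}\to\{R_*F_t\}$ is a pro-isomorphism. Parts (a) and (b) say that the ideals $\ann(\iota_{F_t})$ are cofinal with the powers of $J_n$. We obtain an isomorphism of pro-bimodules under $A$,
\begin{equation}\label{eq:pro}
\{R_*F_t\}_t\cong\{A/J_n^m\}_m .
\end{equation}

Consider the telescopic localization
$$\Lambda_nM=\map(\Gamma_nS,L_n^fM)\simeq\holim_t M\sm L_n^fF_t .$$
It is an exact functor on the $\infty$-category of spectra, with a natural map $M\to\Lambda_nM$. By means of the assembly map $\Lambda_n(M)\sm R\to\Lambda_n(M\sm R)$ it carries right $R$-modules to right $R$-modules, and $M\to\Lambda_nM$ is then a module map.

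\begin{lemma}\label{lem:lambda}
If $M$ is a right $R$-module with $M_*$ flat, then $\pi_*\Lambda_nM\cong\lambda_nM_*$ as modules under $M_*$, naturally in $M$.
\end{lemma}

\begin{proof}
The map $M_*\otimes_AR_*X\to M_*X$ is a map of homology theories and an isomorphism for $X=S$, so it is always an isomorphism. By \eqref{eq:tel} and \eqref{eq:pro}, the tower $\{M_*(L_n^fF_t)\}$ is therefore naturally pro-isomorphic to $\{M_*[1/y_n]\otimes_AA/J_n^m\}$. This is a tower of surjections, and the Milnor sequence gives the result.
\end{proof}

\begin{thm}\label{thm:ss}
For every $n\geq0$ and every spectrum $X$ there is a natural spectral sequence of $A$-modules, concentrated in $0\leq s\leq n$,
$$E_2^{s,t}=H^s_{J_n}(R_*X)_t\Longrightarrow R_{t-s}(\Gamma_nX),$$
with $E_1=C_n(A)\otimes_AR_*X$.
\end{thm}

\begin{proof}
Form the cube of spectra $\sigma\mapsto\Lambda_\sigma R=\Lambda_{i_1}\cdots\Lambda_{i_s}R$. It is coherent, because it is obtained from the natural transformations $1\to\Lambda_i$ without using the multiplication of $R$. Its total fibre is $\Phi_0\cdots\Phi_{n-1}R$, where $\Phi_i$ is the fibre of $1\to\Lambda_i$.

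For any $Y$, the map $Y\to\map(\Gamma_iS,Y)$ is an equivalence after smashing with any object of $\cC_i$, and hence after applying $\Gamma_i$. Thus $\Gamma_iL_i^f\simeq\Gamma_i\Lambda_i$, and
$$\Gamma_i\Phi_i\simeq\Gamma_i\Gamma_{i+1}\simeq\Gamma_{i+1}.$$
Since $\Gamma_0$ is the identity, induction identifies the total fibre, and its map to $R$, with $\Gamma_nR\to R$.

By Lemmas \ref{lem:flat} and \ref{lem:lambda}, the vertices are right modules with flat homotopy, and $\pi_*$ of the cube is $\sigma\mapsto\lambda_\sigma A$. Smash the cube with $X$ and filter its total fibre by $|\sigma|$. The resulting spectral sequence has the stated $E_1$-term, and Lemma \ref{lem:adelic} identifies $E_2$. Left multiplication by an element of $A$ is a right module endomorphism of $R$. It acts on the whole cube by functoriality, which gives the module structure.
\end{proof}

When $X=S$, right multiplication by $A$ also acts on the cube, and the two actions agree on $E_1=C_n(A)$, with the usual signs.

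\section{Consequences for multiplicative theories}

\begin{defn}
A \emph{torsion complex} for $R$ is a finite spectrum $F$ such that $R_*F$ is non-zero and torsion.
\end{defn}

\begin{lemma}\label{lem:torsion}
There is a torsion complex for $R$ if and only if $\sqrt{J_n}=\fm$ for some $n$. For such an $n$, the module $R_*X$ is torsion if and only if $R_*(\Gamma_nX)\to R_*X$ is an isomorphism, and in that case
$$[X,\Gamma_nR]_*\cong[X,R]_*\cong[\Gamma_nX,R]_* .$$
\end{lemma}

\begin{proof}
If there is a torsion complex of type $n$, then $R_*F$ is torsion for all $F\in\cC_n$, by the thick subcategory theorem \cite[Theorem 7]{HS}. Then $A/J_n$ is torsion by Proposition \ref{prop:key}(b), and $J_n\neq A$ by (a). Conversely, if $\sqrt{J_n}=\fm$, then (a) and (b) provide a torsion complex.

Suppose $\sqrt{J_n}=\fm$. The module $R_*(\Gamma_nX)$ is always torsion, by (a). If $R_*X$ is torsion, then $\lambda_\sigma A\otimes_AR_*X=0$ for $\sigma\neq\emptyset$, since some $y_i\in\fm$ acts invertibly on $\lambda_\sigma A$. Theorem \ref{thm:ss} then gives $R_*(\Gamma_nX)\cong R_*X$. In that case $R\sm L\sm X\simeq0$, where $L$ is the cofibre of $\Gamma_nS\to S$. Since $R\sm L$ and $R$ are ring spectra, $[X,R\sm L]_*=0$ and $[L\sm X,R]_*=0$.
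\end{proof}

\subsection{Theories with a torsion complex}
Let $I^R$ be the spectrum representing the cohomology theory $X\mapsto(R_*X)^\vee$.

\begin{thm}\label{thm:chromatic}
Suppose $R_*$ is Gorenstein of shift $a$ and $\sqrt{J_n}=\fm$. Then $\Gamma_nR\simeq\Sigma^aI^R$, and \eqref{eq:uct} holds naturally for all spectra $X$ with $R_*X$ torsion.
\end{thm}

\begin{proof}
By \eqref{eq:gor}, the spectral sequence of Theorem \ref{thm:ss} for $X=S$ is concentrated at $E_2$ in $s=d$. Hence $\pi_*\Gamma_nR\cong\Sigma^aI$, and the left and right actions on this module agree. The left $R$-action on $\Gamma_nR=R\sm\Gamma_nS$ gives a Kronecker map
$$[X,\Gamma_nR]_*\lra\Hom_A(R_*X,\pi_*\Gamma_nR)=\Sigma^a(R_*X)^\vee .$$
As $I$ is injective, this is a map of cohomology theories. It is an isomorphism for $X=S$, and therefore for all $X$. Now apply Lemma \ref{lem:torsion}.
\end{proof}

The Kronecker map takes the right action on $R^*X$ to the usual action on the Matlis dual, as in \cite{DG}. It takes the left action on $R^*X$ to the one induced by the right action on $R_*X$.

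After completion we get a formula for all spectra, which shows that the torsion hypothesis is sharp. Put $\widehat R=\map(\Gamma_nS,R)$, so that $\widehat R_*=A^\wedge_\fm$ by \eqref{eq:pro}.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:chromatic}, every spectrum $X$ satisfies
$$\widehat R^*X\cong\Sigma^a\bigl(R_*(\Gamma_nX)\bigr)^\vee .$$
The resulting map $\Sigma^a(R_*X)^\vee\to\widehat R^*X$ is an isomorphism if and only if $R_*X$ is torsion.
\end{cor}

\begin{proof}
Apply the theorem to $\Gamma_nX$, noting that $\widehat R^*X=R^*(\Gamma_nX)$. The second claim follows from Lemma \ref{lem:torsion}, because Matlis duality is exact and faithful.
\end{proof}

\subsection{Theories without a torsion complex}
We write $K(0)=H\mathbb Q$ and $K(\infty)=H\Fp$. The two results of this subsection make no Gorenstein assumption.

\begin{prop}\label{prop:none}
Suppose that $R$ has no torsion complex and that $R_*X$ is torsion. Then $K(n)_*(R\sm X)=0$ for $0\leq n\leq\infty$. If in addition $X$ is bounded below and $A$ has no unit of non-zero degree, then $R_*X=0$.
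\end{prop}

\begin{proof}
The module $R_*(Y\sm X)$ is torsion for every $Y$, since such $Y$ form a localizing subcategory containing $S$. Let $h$ be the least index for which $y_h$ is a unit, with $h=\infty$ if there is none. If $n<h$ and $F$ has type $n$, then $R\sm L_n^fF\sm X\simeq0$ by \eqref{eq:tel}. Hence $K(n)_*(R\sm X)=0$ for $n<h$.

If $h<\infty$, put $N=h$. Then $J_{h+1}=A$, so $R\sm F\simeq0$ for $F\in\cC_{h+1}$, and $K(n)_*R=0$ for $h<n\leq\infty$. If $h=\infty$, choose $N$ with $J_N=J_{N+1}=\cdots$. For $N\leq n<\infty$ we then have $y_n\in J_n$, so $K(n)_*R=0$ by \eqref{eq:tel} and Proposition \ref{prop:key}(a). In both cases it suffices to show that $K(h)_*X=0$.

We have $J_N\subseteq\fm$, and $\sqrt{J_N}\neq\fm$ by Lemma \ref{lem:torsion}. Choose $x\in\fm$ that is not nilpotent modulo $J_N$, and a pointed $F\in\cC_N$ with $\ann(\iota_F)\subseteq J_N$. The ring spectrum $E=R\sm F\sm DF$ acts on $R\sm F$, so $x$ is not nilpotent in $E_*$.

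The nilpotence theorem \cite[Theorem 3]{HS} says that a homotopy class of a $p$-local ring spectrum is nilpotent if its $K(n)$-Hurewicz image is nilpotent for all $0\leq n\leq\infty$. Here $K(n)_*E=0$ for $n\neq h$. Thus every $x^m$ has non-zero image in $K(h)_*E$, and hence in $K(h)_*R$. But
$$K(h)_*R\otimes_{K(h)_*}K(h)_*X\cong R_*(K(h)\sm X)$$
is torsion. For each $z\in K(h)_*X$ we therefore have $x^m\otimes z=0$ for some $m$, and so $z=0$.

Finally, if $A$ has no unit of non-zero degree then $h$ is $0$ or $\infty$. If $h=0$, then $R$ is rational and $X$ is rationally trivial, so $R_*X=0$. If $h=\infty$, then $p\in\fm$ and $H_*(X;\Fp)=0$. For $X$ bounded below, $p$ then acts invertibly on $X$ and on the torsion module $R_*X$, which must vanish.
\end{proof}

We call $R$ \emph{complex orientable} if its unit extends to a map of spectra $MU\to R$. This holds when $R_*$ is in even degrees, because $MU$ has only even cells.

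\begin{lemma}\label{lem:orientable}
If $R$ is complex orientable and $K(n)_*(R\sm X)=0$ for $0\leq n\leq\infty$, then $R_*X=0$.
\end{lemma}

\begin{proof}
The spectrum $R$ is a retract of $MU\sm R$. For every $m\geq1$, the $p$-local spectrum $MU$ has the Bousfield class of $K(0)\vee\cdots\vee K(m-1)\vee P(m)$, where $P(m)_*=\Fp[v_m,v_{m+1},\ldots]$ \cite[Theorem 2.1]{Ravenel}. It is therefore enough to find an $m$ such that $E=P(m)\sm R$ is a retract of $H\Fp\sm E$.

Choose $x\in\widetilde R^2(\CP)$ restricting to the unit on the bottom cell. For any ring spectrum with such a class, the Atiyah--Hirzebruch spectral sequence shows that each cohomology class on $\CP$ is uniquely a power series in it, with coefficients on the left. The order of the series is given by the skeletal filtration. Let $q:\CP\to\CP$ be the map of degree $p$ on the bottom cell, and write $q^*x=\sum_{i\geq1}c_ix^i$. Since $A$ is Noetherian, we can choose $m\geq 1$ so that the ideal $(c_1,c_2,\ldots)$ is generated by the $c_i$ with $i<p^m$.

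Let $z$ be the orientation of $P(m)$. The $p$-series $q^*z$ has order $p^m$, and its coefficients generate the ideal $(v_m,v_{m+1},\ldots)$. In $E^*(\CP)$, each of $x$ and $z$ is a power series in the other without constant term. Hence $q^*x$ has order at least $p^m$ there. So $c_i$ vanishes in $E_*$ for $i<p^m$, and consequently for all $i$. Thus $q^*x=0$ in $E$-cohomology, and then $q^*z=0$ as well. It follows that the map $MU_*=\Z_{(p)}[x_1,x_2,\ldots]\to E_*$ kills $p$ and every $x_i$.

Now $P(m)$ is a monoid in the homotopy category of strict $MU$-modules \cite{Strickland}, and hence so is $E$. Its unit extends over $MU/p$ and over each $MU/x_i$. Multiplying these extensions and passing to the telescope, we extend the unit to a map
$$H\Fp\simeq\hocolim_r\; MU/p\sm_{MU}MU/x_1\sm_{MU}\cdots\sm_{MU}MU/x_r\lra E .$$
The composite $E\to H\Fp\sm E\to E\sm E\to E$ is the identity.
\end{proof}

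\subsection{The Universal Coefficient Theorem}

\begin{thm}\label{thm:main}
Let $R$ be a ring spectrum up to homotopy with $R_*$ Gorenstein of shift $a$, and let $X$ be a spectrum with $R_*X$ torsion. There is a natural isomorphism of $R_*$-modules
$$R^*X\cong\Sigma^a(R_*X)^\vee$$
in each of the following cases.
\begin{enumerate}
\item[(i)] $R$ has a torsion complex.
\item[(ii)] $R$ is complex orientable; for example, $R_*$ is in even degrees.
\item[(iii)] $X$ is bounded below and $R_*$ has no unit of non-zero degree; for example, $X$ is a space and $R$ is connective or coconnective.
\item[(iv)] $X$ is bounded below and $R_0=\Z_{(p)}$.
\item[(v)] $X$ is finite, or $K(n)_*(R\sm X)\neq0$ for some $0\leq n\leq\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Case (i) follows from Lemma \ref{lem:torsion} and Theorem \ref{thm:chromatic}, so assume that $R$ has no torsion complex. It suffices to show that $R_*X=0$, since then $R^*X=0$ too. In cases (ii) and (iii) this follows from Proposition \ref{prop:none} and Lemma \ref{lem:orientable}. In case (v) it holds by definition if $X$ is finite, and Proposition \ref{prop:none} excludes the other alternative.

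In case (iv), each $A_i$ is finitely generated over $A_0=\Z_{(p)}$, as $A$ is Noetherian. If $A$ had a unit of non-zero degree, then $A/p$ would have finite non-zero length. This would give $\sqrt{J_1}=\fm$, contrary to our assumption. So we are in case (iii).
\end{proof}

\section{An example with no $A_\infty$ structure}\label{sec:example}

Let $p\geq5$ and $n\geq1$, and let $E$ be Lubin--Tate theory of height $n$, with
$$E_*=W(\mathbb F_{p^n})[[u_1,\ldots,u_{n-1}]][u^{\pm1}],\qquad |u|=2.$$
Choose a topological generator $l$ of $\Z_p^\times$. By \cite{GH} there is an $E_\infty$ automorphism $\psi$ of $E$ acting on $E_{2i}$ by $l^i$. Its homotopy fixed point ring $E^{h\Z}$ is the fibre of $\psi-1$. Put
$$R=E^{h\Z}\sm S/p .$$
Since $p\geq5$, this ring spectrum is homotopy associative and commutative. On $E_{2i}/p$ the map $\psi-1$ is zero if $p-1$ divides $i$, and is invertible otherwise. Hence
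$$R_*=\mathbb F_{p^n}[[u_1,\ldots,u_{n-1}]][u^{\pm(p-1)}][\zeta]/(\zeta^2),\qquad|\zeta|=-1.$$
This ring is Gorenstein of dimension $n-1$ and shift $-n$. Any finite complex of type $n$ is a torsion complex, so Theorem \ref{thm:main} gives
$$R^*X\cong\Sigma^{-n}(R_*X)^\vee$$
for every spectrum $X$ with $R_*X$ torsion.

We claim that the spectrum $R$ has no $A_\infty$ structure. The $e$-invariant shows that the image of $\alpha_1\in\pi_{2p-3}S$ in $\pi_{2p-3}R=E_{2p-2}/p$ is, up to a unit,
$$\frac{\psi v_1-v_1}{p}=\frac{l^{p-1}-1}{p}\,v_1\neq0 .$$
Suppose $R$ had an $A_\infty$ structure, with any unit. We have $p\,\pi_0R=0$, and $\pi_iR=0$ for $0<i<2p-3$. So the truncation $\tau_{[0,2p-3]}R$ would be a Postnikov extension of the $\Fp$-algebra $\pi_0R$. The obstruction to lifting the ring map $H\Fp\to H\pi_0R$ to it lies in $THH^{2p-1}(\Fp;\pi_{2p-3}R)$ \cite{DS}. This group is zero, since $THH_*(\Fp)$ is in even degrees \cite{Bokstedt}. The unit of the truncation would thus factor through $H\Fp$. Then $\alpha_1$ would annihilate the unit of $R$, and hence all of $\pi_*R$, a contradiction.

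\section{Gorenstein ring spectra and the converse}

We now drop the assumption that $R_*$ is Gorenstein and determine which connective theories satisfy the Universal Coefficient Theorem. We use the standard fact that the modules $H^s_\fm(A)$ are Artinian. For connective $A$ they are therefore bounded above, and Artinian over $A_0$ in each degree.

\subsection{A Gorenstein condition up to homotopy}
Suppose that $R$ is connective and $R_0$ is a quotient of $\Z_{(p)}$. Then $M^\vee=\Hom(M,\Z/p^\infty)$. We also write $Y^\vee$ for the Brown--Comenetz dual of a spectrum $Y$, so that $[X,Y^\vee]_*=(Y_*X)^\vee$.

The ring map $R\to H=H\Fp$ makes $H$ a left $R$-module. For a left module $N$, let $\Soc(N)\subseteq[H,N]_*$ be the graded group of module maps in the homotopy category.

By Proposition \ref{prop:none}, if $R$ has no torsion complex then every bounded below spectrum with torsion homology is $R$-acyclic. The next theorem covers the other case.

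\begin{thm}\label{thm:socle}
Let $R$ be a connective ring spectrum up to homotopy, with $R_*$ graded commutative and Noetherian and $R_0$ a quotient of $\Z_{(p)}$. If $R$ has a torsion complex, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Soc(R)\cong\Sigma^a\Fp$.
\item[(ii)] There is a natural isomorphism of left $R_*$-modules $R^*X\cong\Sigma^a(R_*X)^\vee$ for all spectra $X$ with $R_*X$ torsion.
\item[(iii)] There is such an isomorphism for all finite $X$ with $R_*X$ torsion.
\end{enumerate}
Here the left action on $(R_*X)^\vee$ is induced by the right action on $R_*X$.
\end{thm}

\begin{proof}
No $y_i$ is a unit, so we may choose $n\geq1$ with $\sqrt{J_n}=\fm$. Following Mahowald and Rezk, consider the right module $W=(\Gamma_nR)^\vee$. By Theorem \ref{thm:ss} it is bounded below, and its homotopy groups are finitely generated $\Z_p$-modules.

For $F\in\cC_n$ the group $R^*F$ is finite. Hence the left module maps
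\begin{equation}\label{eq:zigzag}
R\longleftarrow\Gamma_nR\lra W^\vee
\end{equation}
induce isomorphisms on $[Y,\cdot\,]_*$ for $Y\in\cC_n$, and so for every $Y$ built from $\cC_n$. This includes $H$ and $R\sm H$, because Lemma \ref{lem:torsion} for the ring $H$ gives $\Gamma_nH\simeq H$. Therefore $\Soc(R)\cong\Soc(W^\vee)$.

A module map $H\to W^\vee$ is the same as a functional on $\pi_*(W\sm H)$ that equalizes the two maps from $\pi_*(W\sm R\sm H)=H_*W\otimes H_*R$. These maps are the action and the augmentation of $H_*R$. Thus
\begin{equation}\label{eq:soc}
\Soc(R)\cong(H_*W\otimes_{H_*R}\Fp)^\vee .
\end{equation}

Assume (i). By \eqref{eq:soc} and Nakayama's lemma, $H_*W$ is generated over $H_*R$ by one class of degree $-a$. This bottom class is spherical by the Hurewicz theorem. It gives a right module map $\phi:\Sigma^{-a}R\to W$ that is surjective in mod $p$ homology.

To see that it is also injective, we use \cite[Proposition 3.2]{MR}: a $p$-local spectrum with finite total homotopy becomes a finite wedge of suspensions of $H$ after smashing with some non-zero finite spectrum. Applying this to $R\sm F$ with $F$ of type $n$, we find a non-zero $G\in\cC_n$ such that $R\sm G$ is such a wedge. Replacing $G$ by $G\sm DG$, we may assume that $G\simeq DG$. Then $W\sm G\simeq(R\sm G)^\vee$ is a wedge with the same number of summands.

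So $H^*(\phi\sm G)$ is an injection between free modules of the same finite rank over the Steenrod algebra. It is induced from a finite Hopf subalgebra, over which the Steenrod algebra is free. Counting dimensions shows that it is an isomorphism. By the K\"unneth theorem, $H_*\phi$ is an isomorphism.

Both spectra are bounded below, so $\phi$ is an equivalence after smashing with $S/p$. It is then also one after smashing with $\Gamma_nX$, since $n\geq1$. If $R_*X$ is torsion, Lemma \ref{lem:torsion} and \eqref{eq:zigzag} now give left linear isomorphisms
$$R^*X\cong[\Gamma_nX,R]_*\cong(W_*\Gamma_nX)^\vee\cong\Sigma^a(R_*\Gamma_nX)^\vee\cong\Sigma^a(R_*X)^\vee .$$
This proves (ii), which clearly implies (iii).

Assume (iii). By naturality and \eqref{eq:pro},
$$\pi_*\Gamma_nR=\colim_tR^*F_t\cong\Sigma^a\colim_m(A/J_n^m)^\vee$$
as left modules. Hence $W_*\cong\Sigma^{-a}A^\wedge_p$ as right modules. The generator gives a module map $\Sigma^{-a}R\to W$ that is $p$-completion on homotopy, and so an isomorphism in mod $p$ homology. Now (i) follows from \eqref{eq:soc}.
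\end{proof}

\subsection{Gorenstein duality for associative ring spectra}\label{subsec:structured}
In this subsection $R$ is a connective $A_\infty$-ring, and modules are strict left modules. We assume that $R_*$ is graded commutative, that $K=R_0$ is Noetherian and local with residue field $k$, and that each $R_i$ is finitely generated over $K$. We do not yet assume that $R_*$ is Noetherian.

We identify $K$-modules with $R$-modules whose homotopy is in degree zero. Let $I_K$ be the injective hull of $k$ over $K$, and define the $R$-module $I^R$ by
$$[M,I^R]^R_*=\Hom_K(M_*,I_K)=(M_*)^\vee .$$

A module is \emph{cellular} if it is built from $k$. Any module $M$ that is bounded above and has torsion $K$-modules as homotopy groups is cellular, since $M\simeq\hocolim_i\tau_{\geq-i}M$. This applies to $I^R$, whose homotopy groups $\pi_{-i}I^R=\Hom_K(R_i,I_K)$ are Artinian.

The next theorem supplies the direct argument asked for in \cite[Subsection 5.6]{DG}. It makes no use of the action of $\Hom_R(k,k)$ on $k$. Connectivity plays a similar role in the theory of dualizing modules over $E_\infty$-rings \cite[Section 6.6]{SAG}.

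\begin{thm}\label{thm:structured}
There is an equivalence $\Hom_R(k,R)\simeq\Sigma^ak$ if and only if there is an equivalence of $R$-modules $\cell_kR\simeq\Sigma^aI^R$.
\end{thm}

\begin{proof}
The second condition implies the first because $\Hom_R(k,I^R)\simeq k$. Assume the first, and put $N=\Sigma^{-a}R$.

If $Q$ is a $K$-module of finite length, then $\Hom_R(Q,N)$ is concentrated in degree zero, by induction on the length. It follows that $[\,\cdot\,,N]^R_0$ takes inclusions of such modules to surjections. An Artinian module is an increasing union of a sequence of modules of finite length. By the Milnor sequence, $\Hom_R(Q,N)$ is therefore concentrated in degree zero for Artinian $Q$ as well.

Let $C$ be the cofibre of the map $k\to I^R$ given by $k\subseteq I_K$. Its homotopy groups are Artinian and vanish in positive degrees. The spectrum $\Hom_R(C,N)$ is the limit of the tower $\Hom_R(\tau_{\geq-i}C,N)$, $i\geq0$, whose $i$th layer is concentrated in degree $i$. Hence $\pi_{-1}\Hom_R(C,N)=0$, and a non-zero map $k\to N$ extends to a map $f:I^R\to N$.

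On $[k,\cdot\,]^R_*$, the map $f$ induces a non-zero linear map between one-dimensional $k$-vector spaces, which is an isomorphism. Since $I^R$ is cellular, $f$ is the cellularization of $N$.
\end{proof}

\begin{lemma}\label{lem:cellular}
If $R_*$ is Noetherian, then an $R$-module $M$ is cellular if and only if $M_*$ is torsion.
\end{lemma}

\begin{proof}
The modules with torsion homotopy form a localizing subcategory containing $k$, which gives one direction.

For the other, choose elements $x_1,\ldots,x_r$ of even degree generating an ideal with radical $\fm$. They are central in $A=R_*$, so Ore localization gives $A_\infty$ maps $R\to R[1/x_i]$ realizing $A\to A[1/x_i]$ \cite[Section 7.2.3]{HA}. Let $\Gamma_{x_i}M$ be the fibre of $M\to R[1/x_i]\otimes_RM$, and put $\Gamma_\fm=\Gamma_{x_1}\cdots\Gamma_{x_r}$. This is an exact functor on left modules that preserves coproducts.

Filtering the defining cube gives a finite spectral sequence $H^*_\fm(A)\Rightarrow\pi_*\Gamma_\fm R$. Thus $\Gamma_\fm R$ is bounded above with torsion homotopy, and so it is cellular. Every $M$ is built from $R$, so every $\Gamma_\fm M$ is cellular. Finally, $\Gamma_\fm M\simeq M$ if $M_*$ is torsion.
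\end{proof}

\begin{cor}\label{cor:structured}
Let $R$ be a connective $A_\infty$-ring with $R_*$ graded commutative, Noetherian and local. Then $\Hom_R(k,R)\simeq\Sigma^ak$ if and only if there is a natural isomorphism
$$[M,R]^R_*\cong\Sigma^a(M_*)^\vee$$
for all $R$-modules $M$ with $M_*$ torsion. In that case \eqref{eq:uct} holds for every spectrum $X$ with $R_*X$ torsion, with the module structures of Theorem \ref{thm:socle}.
\end{cor}

\begin{proof}
If $M_*$ is torsion, then $[M,R]^R_*=[M,\cell_kR]^R_*$ by Lemma \ref{lem:cellular}, and Theorem \ref{thm:structured} applies. For the converse take $M=k$. For the last claim take $M=R\sm X$; linearity is naturality with respect to right multiplication by $R_*$.
\end{proof}

\begin{example}
If $R_*$ is Gorenstein of shift $a$, the spectral sequence $\Ext^*_{R_*}(k,R_*)\Rightarrow\pi_*\Hom_R(k,R)$ collapses, and so $\cell_kR\simeq\Sigma^aI^R$ as strict modules. This applies to every $A_\infty$ form of $BP\langle n\rangle$, for all $n$ and $p$.
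\end{example}

\subsection{Limitations}\label{subsec:limits}
Connectivity is needed in Corollary \ref{cor:structured}, as the familiar example of a non-orientable manifold shows (compare \cite{DGI,GreenleesFirst}). Take $R=C^*(\mathbb RP^2;\Z/4)$ and $\overline R=C^*(\mathbb RP^2;\mathbb F_2)$. Since $\Z/4$ is self-injective, $\Hom_R(\overline R,R)\simeq\overline R$. Poincar\'e duality mod $2$ then gives $\Hom_R(\mathbb F_2,R)\simeq\Sigma^{-2}\mathbb F_2$. But the non-zero homotopy groups of $R$ are $\Z/4$, $\Z/2$, $\Z/2$, in that order, so \eqref{eq:uct} fails when $X$ is a point.

We have neither proved nor disproved that Theorem \ref{thm:main} holds with none of the conditions (i)--(v). In a counterexample, $R$ would not be $A_\infty$, would not be complex orientable, and would have no torsion complex. Moreover $R\sm X$ would be non-zero and $K(n)$-acyclic for all $0\leq n\leq\infty$. In particular, the theorem holds for all $X$ whenever $R$ has the Bousfield class of a wedge of the spectra $K(n)$, $0\leq n\leq\infty$.

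\end{document}
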